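\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ae}{A^{\mathrm e}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hopf}{{}_A\mathsf{Mod}^H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
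\DeclareMathOperator{\rann}{r.ann}
\DeclareMathOperator{\lann}{l.ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Quotient rings of quantum homogeneous spaces]{Quasi-Frobenius quotient rings for quantum homogeneous spaces with applications to noetherian Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16E65, 16P40, 16U20}

\begin{abstract}
We prove that a noetherian bimodule over a noetherian quantum homogeneous space of finite depth has the same grade on its two sides. As an application, every noetherian Auslander--Gorenstein Hopf algebra has a quasi-Frobenius classical quotient ring, and so does every quantum homogeneous space in it. This answers a question of Brown.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and overview}
An affine algebraic group scheme over a field may be non-reduced, but it has no embedded components and it is Gorenstein at its generic points. In algebraic terms, the total ring of fractions of a finitely generated commutative Hopf algebra is quasi-Frobenius. The classical proof moves points around by translations. A noncommutative Hopf algebra may have too few points for this, and it is a long-standing problem whether every noetherian Hopf algebra has an artinian, or even a quasi-Frobenius, classical quotient ring.

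The positive answers known so far rest on a supply of finite-dimensional representations or on control of growth. Wu and Zhang \cite{WZ} treated affine noetherian PI Hopf algebras. Skryabin \cite{Sk} treated residually finite-dimensional noetherian Hopf algebras, and also obtained artinian quotient rings for their noetherian coideal subalgebras. Brown \cite{Br} obtained a quasi-Frobenius quotient ring for affine noetherian Hopf algebras which are both Auslander--Gorenstein and Cohen--Macaulay with respect to Gelfand--Kirillov dimension. He asked whether the second hypothesis can be removed.

\begin{question}[{\cite[Question 4.6]{Br}, as reported in \cite[Question 1.2]{ZZ}}]
Let $H$ be an affine noetherian Auslander--Gorenstein Hopf algebra over a field. Is $H$ left and right GK-homogeneous, and does it have a quasi-Frobenius Goldie quotient ring?
\end{question}

Zhao and Zhou \cite{ZZ} have just settled the part on GK-homogeneity. When the Gelfand--Kirillov dimension is finite, they also show that all affiliated primes are minimal. They leave the part on quotient rings open, and that is the part we answer here. It is not a formal consequence of the Auslander--Gorenstein property, as triangular matrices show (Example \ref{ex:triangular}). Ajitabh, Smith and Zhang \cite{ASZ} identified the missing ingredient: the grade of a bimodule should not depend on the side from which it is computed. The Cohen--Macaulay hypothesis supplies this symmetry through the Gelfand--Kirillov dimension. We obtain it from the Hopf structure, with no reference to growth.

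Our method comes from the correspondence theorems of El Kaoutit, Ghobadi, Saracco and Vercruysse \cite{EGSV}, which extend those of Takeuchi \cite{Ta} and of Masuoka and Wigner \cite{MW}. There, one extends scalars along a coideal subring, trivializes the result by a Hopf--Galois map, and uses purity to see that no information has been lost. We apply this procedure to cohomology. Purity lets us coresolve every relative Hopf module by free modules over the ambient Hopf algebra, and it follows that all non-zero relative Hopf modules have the same depth. A Hopf--Galois map then converts this fact into a statement about bimodules.

Two further ingredients have earlier sources. The reduction of Hochschild cohomology to the cohomology of the trivial module is used in \cite{GK,BZ} for Hopf algebras and in \cite{Kr,LW} for quantum homogeneous spaces. The comparison of left and right duals over the enveloping algebra is modelled on the theory of rigid dualizing complexes \cite{VdB,YZ}. We do not assume that such a complex exists.

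\subsection*{Description of the main results}
By a \emph{quantum homogeneous space} we mean a right coideal subalgebra $A$ of a Hopf algebra $H$ with bijective antipode, such that $H$ is faithfully flat over $A$ on both sides. The case $A=H$ is allowed. The \emph{grade} of a finitely generated $A$-module $Y$ is the least $i$ with $\Ext^i_A(Y,A)\neq0$, and the \emph{depth} of $A$ is the grade of the trivial module $\K$. In the first two statements $H$ need not be noetherian.

\begin{alphthm}[Theorem \ref{thm:symmetry}]\label{thmA}
Let $A$ be a noetherian quantum homogeneous space of finite depth. If an $A$-bimodule is finitely generated on each side, then its left grade equals its right grade.
\end{alphthm}

Finite injective dimension implies finite depth. Let us call a prime ideal \emph{embedded} if it is not minimal and has a non-zero left or right annihilator. The \emph{weak Auslander condition} is the part of the Auslander condition which concerns $\Ext^1$ (Definition \ref{def:auslander}).

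\begin{alphthm}[Theorem \ref{thm:equivalence}]\label{thmB}
For a noetherian quantum homogeneous space $A$ of finite injective dimension on both sides, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A$ satisfies the weak Auslander condition;
\item $A$ has no embedded primes;
\item $A$ has an artinian classical quotient ring;
\item $A$ has a quasi-Frobenius classical quotient ring.
\end{enumerate}
\end{alphthm}

For noetherian Hopf algebras this gives the following result.

\begin{alphthm}[Theorem \ref{thm:main}]\label{thmC}
Let $H$ be a noetherian Hopf algebra over an arbitrary field. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $H$ is Auslander--Gorenstein, or
\item $H$ has finite injective dimension and finite Gelfand--Kirillov dimension.
\end{enumerate}
Then $H$, and every quantum homogeneous space in $H$, has a quasi-Frobenius classical quotient ring.
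\end{alphthm}

Case (i) answers Brown's question, and it does so without the assumption that $H$ is affine. Case (ii) combines Theorem \ref{thmB} with the work of Zhao and Zhou. We do not settle the problem for a noetherian Hopf algebra with no homological hypothesis. Theorem \ref{thmC} shows that a positive answer would follow from the conjecture, going back to Brown and Goodearl \cite{BG}, that all noetherian Hopf algebras are Auslander--Gorenstein.

\section{Preliminaries, notation and first results}

Throughout, $\K$ is a field, algebras are unital $\K$-algebras, and $\ot$ means $\ot_\K$. The two actions of $\K$ on a bimodule are assumed to agree, so that $A$-bimodules are left modules over $\Ae=A\ot A^{\op}$. The word \emph{noetherian} refers to both sides. A \emph{noetherian bimodule} is one which is finitely generated on each side. We write $\Delta$, $\varepsilon$ and $S$ for the structure maps of a Hopf algebra, and we use Sweedler's notation.

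\subsection{Grade and Gorenstein conditions}
Let $R$ be a noetherian algebra and let $Y$ be a finitely generated left or right $R$-module. Set
\[
Y^*=\Hom_R(Y,R),\qquad j(Y)=\inf\{i\mid \Ext^i_R(Y,R)\neq0\}\in\mathbb N\cup\{\infty\}.
\]
The module $Y^*$ embeds in a free module. Also, a non-zero finitely generated submodule of a free module has a non-zero dual. For a noetherian bimodule $M$ we write $j_\ell(M)$ and $j_r(M)$ for its grades as a left and as a right module.

Suppose that $Y$ is a left module. Since it has a resolution by finitely generated free modules, $\Ext^i_R(Y,-)$ commutes with direct sums, and
\begin{equation}\label{eq:flat}
\Ext^i_R(Y,F)\cong\Ext^i_R(Y,R)\ot_RF\qquad\text{for every flat left module }F.
\end{equation}
Consequently, if $R\to T$ is a morphism of algebras which is flat on both sides, then
\begin{equation}\label{eq:basechange}
\Ext^i_T(T\ot_RY,T)\cong\Ext^i_R(Y,T)\cong\Ext^i_R(Y,R)\ot_RT
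\end{equation}
as right $T$-modules. There are analogous formulas for right modules.

\begin{definition}\label{def:auslander}
A noetherian algebra $R$ is \emph{Gorenstein} if it has finite injective dimension on both sides. It satisfies the \emph{Auslander condition} if $j(Z)\geq i$ whenever $Y$ is a finitely generated left or right module and $Z$ is a submodule of $\Ext^i_R(Y,R)$. It satisfies the \emph{weak Auslander condition} if this holds for $i=1$, that is, if $Z^*=0$ for all submodules $Z\subseteq\Ext^1_R(Y,R)$. It is \emph{Auslander--Gorenstein} if it is Gorenstein and satisfies the Auslander condition.
\end{definition}

Over a Gorenstein algebra every non-zero finitely generated module $Y$ has finite grade. Indeed, there is a convergent spectral sequence with second page $\Ext^p_R(\Ext^{-q}_R(Y,R),R)$ and abutment $Y$; see \cite{Bj,Le}.

\subsection{Classical quotient rings}\label{ssec:quotient}
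Let $\fn$ be the prime radical of a noetherian algebra $R$, and let $\cC(\fn)$ be the set of elements which are regular modulo $\fn$. We use the following standard facts, for which see \cite[Chapters 6, 7, 10 and 11]{GW} and \cite[\S15]{Lam}.
\begin{enumerate}[label=(Q\arabic*),ref=(Q\arabic*)]
\item\label{Q1} (Goldie) A one-sided ideal of a semiprime noetherian ring is essential if and only if it contains a regular element. In a module over such a ring, the elements killed by some regular element form a submodule, the \emph{torsion submodule}, and any finitely many of them are killed by a common regular element. A non-zero ideal of a prime noetherian ring contains a regular element. No minimal prime of $R$ meets $\cC(\fn)$.
\item\label{Q2} (Small) Every regular element of $R$ lies in $\cC(\fn)$. The algebra $R$ has an artinian classical quotient ring if and only if every element of $\cC(\fn)$ is regular.
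\item\label{Q3} A two-sided classical quotient ring $Q$ of $R$ is flat over $R$ on both sides. Each one-sided ideal of $Q$ is generated by its intersection with $R$. Each finitely generated $Q$-module is induced from a finitely generated $R$-module.
\item\label{Q4} An artinian ring is \emph{quasi-Frobenius} if it is self-injective on one side, or equivalently on both. In that case, taking annihilators gives mutually inverse bijections between its left ideals and its right ideals.
\end{enumerate}

\subsection{Pure extensions and quantum homogeneous spaces}
An extension of algebras $A\subseteq H$ is \emph{pure on the right} if
\[
N\longrightarrow H\ot_AN,\qquad n\longmapsto1\ot_An,
\]
is injective for every left $A$-module $N$. Purity on the left is defined by tensoring right modules. If the extension is pure on the right, then $L=HL\cap A$ for every left ideal $L$ of $A$; see \cite[Proposition 1.1]{EGSV}. The extension is faithfully flat on a given side exactly when it is flat and pure on that side.

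\begin{definition}
Let $H$ be a Hopf algebra with bijective antipode. A \emph{quantum homogeneous space} in $H$ is a subalgebra $A$ with $\Delta(A)\subseteq A\ot H$, such that $A\subseteq H$ is flat and pure on both sides.
\end{definition}

If $A$ is a quantum homogeneous space in $H$, then $A^{\op}$ is one in $H^{\op}$, whose antipode is $S^{-1}$. We shall use this to exchange left and right.

\begin{proposition}\label{prop:descent}
Let $A$ be a quantum homogeneous space in a noetherian Hopf algebra $H$. Then $A$ is noetherian. If $H$ is Gorenstein, then so is $A$. If $H$ satisfies the weak Auslander condition, then so does $A$.
\end{proposition}

\begin{proof}
By purity, extension to $H$ is injective on left ideals and on right ideals of $A$. Hence $A$ is noetherian.

Let $Y$ be a finitely generated left $A$-module. By \eqref{eq:basechange} and purity, $\Ext^i_A(Y,A)$ vanishes if and only if $\Ext^i_H(H\ot_AY,H)$ does. So the left injective dimension of $A$ is at most that of $H$.

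Now assume the weak Auslander condition for $H$, and take $Z\subseteq\Ext^1_A(Y,A)$. By flatness and \eqref{eq:basechange}, $Z\ot_AH$ is a submodule of $\Ext^1_H(H\ot_AY,H)$. The right-hand version of \eqref{eq:basechange} gives
\[
H\ot_AZ^*\cong\Hom_H(Z\ot_AH,H)=0,
\]
and purity gives $Z^*=0$. The same arguments apply when $Y$ is a right module.
\end{proof}

\subsection{Relative Hopf modules}
Let $A$ be a quantum homogeneous space in $H$. We denote by $\Hopf$ the abelian category of left $A$-modules $N$ with a right $H$-coaction $n\mapsto\sum n_0\ot n_1$ such that
\[
\sum(an)_0\ot(an)_1=\sum a_1n_0\ot a_2n_1\qquad(a\in A,\ n\in N).
\]
The algebra $A$ is an object of this category. We need two further constructions.
\begin{itemize}
\item For $N\in\Hopf$ and a right $H$-comodule $V$, the space $N\ot V$ belongs to $\Hopf$. Here $A$ acts on $N$ alone and the coaction is the diagonal one.
\item For any left $A$-module $X$, the space $X\ot H$ belongs to $\Hopf$, with coaction $\id\ot\Delta$ and action
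\begin{equation}\label{eq:diagonal}
a\cdot(x\ot h)=\sum a_1x\ot a_2h.
\end{equation}
\end{itemize}

The next lemma is where purity enters the cohomological argument.

\begin{lemma}\label{lem:hopfmodules}
Let $N$ be an object of $\Hopf$.
\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{hm1} There is an exact sequence $0\to N\to F\to N'\to0$ in $\Hopf$ in which the $A$-module $F$ is a direct sum of copies of $H$.
\item\label{hm2} If $N\neq0$, then there are a finite-dimensional right $H$-comodule $V$ and an exact sequence $0\to A\to N\ot V\to N''\to0$ in $\Hopf$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{hm1} Put $F=H\ot_AN$, with the coaction $h\ot_An\mapsto\sum h_1\ot_An_0\ot h_2n_1$. This is a Hopf module over the Hopf algebra $H^{\op}$. By the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}, it is free as a left $H$-module. The map $n\mapsto1\ot_An$ is a morphism in $\Hopf$, and it is injective by purity.

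\ref{hm2} Choose a non-zero finite-dimensional subcomodule of $N$, with basis $(v_i)$ and coaction $v_j\mapsto\sum_iv_i\ot c_{ij}$. Let $V$ be its dual space, with dual basis $(v^i)$ and coaction $v^j\mapsto\sum_lv^l\ot S(c_{jl})$. The element $z=\sum_jv_j\ot v^j$ of $N\ot V$ is non-zero. It is coinvariant, because $\sum_jc_{ij}S(c_{jl})=\delta_{il}$. Thus $a\mapsto az$ is a non-zero morphism $A\to N\ot V$ in $\Hopf$.

Its kernel $L$ is a proper left ideal of $A$ with $\Delta(L)\subseteq L\ot H$. Suppose that $L\neq0$. The identity $l=\sum\varepsilon(l_1)l_2$ shows that $\varepsilon(L)\neq0$, so we may pick $l\in L$ with $\varepsilon(l)=1$. Then
\[
1=\sum S^{-1}(l_2)l_1\in HL.
\]
Purity now gives $L=HL\cap A=A$, a contradiction.
\end{proof}

\section{The symmetry of the grade for quantum homogeneous spaces}

In this section $A$ is a noetherian quantum homogeneous space in $H$. We regard $\K$ as an $A$-bimodule through $\varepsilon$, and we set
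\[
e=j_\ell(\K),\qquad e'=j_r(\K).
\]
Both numbers are allowed to be infinite. We shall see that they are equal, and their common value is the \emph{depth} of $A$.

\subsection{The depth of a relative Hopf module}

\begin{proposition}\label{prop:depth}
For every non-zero $N\in\Hopf$ we have
\[
\inf\{i\mid\Ext^i_A(\K,N)\neq0\}=e.
\]
\end{proposition}

\begin{proof}
We first show by induction on $i$ that $\Ext^i_A(\K,-)$ vanishes on all of $\Hopf$ when $i<e$. This is clear for negative $i$. Let $0\leq i<e$. The sequence of Lemma \ref{lem:hopfmodules}\ref{hm1} gives an exact sequence
\[
\Ext^{i-1}_A(\K,N')\longrightarrow\Ext^i_A(\K,N)\longrightarrow\Ext^i_A(\K,F).
\]
The first term is zero by the inductive hypothesis. The last term is zero by \eqref{eq:flat}, since $F$ is flat over $A$. Hence the middle term is zero. If $e=\infty$, this finishes the proof.

If $e$ is finite, Lemma \ref{lem:hopfmodules}\ref{hm2} gives an exact sequence
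\[
0=\Ext^{e-1}_A(\K,N'')\longrightarrow\Ext^e_A(\K,A)\longrightarrow\Ext^e_A(\K,N\ot V)\cong\Ext^e_A(\K,N)\ot V.
\]
As $\Ext^e_A(\K,A)\neq0$, we conclude that $\Ext^e_A(\K,N)\neq0$.
\end{proof}

\subsection{From bimodules to relative Hopf modules}
Put $\cE=A\ot H^{\op}$. Left $\cE$-modules are the same as $(A,H)$-bimodules, and $\Ae$ is a subalgebra of $\cE$. Consider the \emph{translation map}
\[
\gamma\colon A\longrightarrow\cE,\qquad a\longmapsto\sum a_1\ot S(a_2).
\]
It is a morphism of algebras. For an $(A,H)$-bimodule $N$ we write $N^\gamma$ for the left $A$-module obtained by restriction along $\gamma$. Its action is $a\triangleright n=\sum a_1nS(a_2)$.

\begin{lemma}\label{lem:galois}
The algebra $\cE$ is free as a right $A$-module via $\gamma$, and $\cE\ot_A\K\cong H$ as $(A,H)$-bimodules.
\end{lemma}

\begin{proof}
Consider the Hopf--Galois map and the map in the opposite direction given by
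\begin{align*}
\beta\colon\cE&\longrightarrow H\ot A, & a\ot h&\longmapsto\sum a_2h\ot a_1,\\
\theta\colon H\ot A&\longrightarrow\cE, & h\ot a&\longmapsto(1\ot h)\gamma(a)=\sum a_1\ot S(a_2)h.
\end{align*}
The antipode axioms show that they are mutually inverse. The map $\theta$ is right $A$-linear, so $\cE$ is free. Moreover, $(\id\ot\varepsilon)\beta$ induces a bijection $\cE\ot_A\K\to H$. This is the multiplication map $a\ot h\mapsto ah$, which is left $\cE$-linear.
\end{proof}

\begin{remark}
For $A=H$, the kernel of the multiplication $\cE\to H$ is a left ideal and a coideal of the Hopf algebra $\cE$. Lemma \ref{lem:galois} says that it equals $\cE B^+$, where $B=\gamma(H)$ and $B^+=B\cap\ker\varepsilon$. Up to a change of sides, this is an instance of the correspondence in \cite[Theorem A]{EGSV}.
\end{remark}

\begin{lemma}\label{lem:hochschild}
For every $(A,H)$-bimodule $N$ and every $i$ we have
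\[
\Ext^i_{\Ae}(A,N)\cong\Ext^i_A(\K,N^\gamma).
\]
If $N=X\ot H$, where $A$ acts on a left module $X$ and $H$ acts on the second factor from the right, then $N^\gamma$ is isomorphic to the $A$-module \eqref{eq:diagonal}.
\end{lemma}

\begin{proof}
Since $H$ is flat as a left $A$-module, $\cE$ is flat as a right $\Ae$-module. Also $\cE\ot_{\Ae}A\cong H$. Flat change of rings, first along $\Ae\subseteq\cE$ and then along $\gamma$ by Lemma \ref{lem:galois}, yields
\[
\Ext^i_{\Ae}(A,N)\cong\Ext^i_{\cE}(H,N)\cong\Ext^i_A(\K,N^\gamma).
\]
For the second claim, note that
\[
a\triangleright\big(x\ot S(h)\big)=\sum a_1x\ot S(h)S(a_2)=\sum a_1x\ot S(a_2h).
\]
Thus the bijection $\id\ot S$ is the required isomorphism.
\end{proof}

\subsection{The symmetry theorem}
We make $H\ot H$ an $A$-bimodule by $a(x\ot y)b=ax\ot yb$.

\begin{proposition}\label{prop:formula}
If $M$ is an $A$-bimodule which is finitely generated on the left, then
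\[
\inf\{n\mid\Ext^n_{\Ae}(M,H\ot H)\neq0\}=e+j_\ell(M).
\]
\end{proposition}

\begin{proof}
For bimodules $P$ and $N$, the space $\Hom_A(P,N)$ of left linear maps is a bimodule by the rule $(afb)(p)=f(pa)b$. Choose free bimodule resolutions $P_\bullet\to M$ and $B_\bullet\to A$. The total complex of $P_\bullet\ot_AB_\bullet$ is again a free bimodule resolution of $M$, and
\[
\Hom_{\Ae}(P_\bullet\ot_AB_\bullet,N)\cong\Hom_{\Ae}\big(B_\bullet,\Hom_A(P_\bullet,N)\big).
\]
As $P_\bullet$ is also a free resolution of the left module $M$, this double complex gives a first quadrant spectral sequence
\[
E_2^{p,q}=\Ext^p_{\Ae}\big(A,\Ext^q_A(M,N)\big)\Longrightarrow\Ext^{p+q}_{\Ae}(M,N).
\]

Take $N=H\ot H$. Put $X^q=\Ext^q_A(M,H)$, which is a left $A$-module through the right action on $M$. The natural map
\[
X^q\ot H\longrightarrow\Ext^q_A(M,H\ot H)
\]
is a morphism of bimodules. It is bijective because $\Ext^q_A(M,-)$ commutes with direct sums. By Lemma \ref{lem:hochschild},
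\[
E_2^{p,q}\cong\Ext^p_A(\K,X^q\ot H),
\]
where $X^q\ot H$ is the relative Hopf module \eqref{eq:diagonal}.

By \eqref{eq:flat} we have $X^q\cong\Ext^q_A(M,A)\ot_AH$ as vector spaces. By purity, $X^q$ is therefore non-zero exactly when $\Ext^q_A(M,A)$ is. Write $j=j_\ell(M)$. Proposition \ref{prop:depth} shows that $E_2^{p,q}=0$ if $p<e$ or $q<j$. If $e$ or $j$ is infinite, the whole page vanishes and we are done. Otherwise $E_2^{e,j}\neq0$, again by Proposition \ref{prop:depth}. No non-zero differential enters or leaves this corner term, and all terms of smaller total degree vanish. Hence the abutment starts in degree $e+j$.
\end{proof}

\begin{theorem}\label{thm:symmetry}
Let $A$ be a noetherian quantum homogeneous space. Then $j_\ell(\K)=j_r(\K)$. If this number is finite, in particular if $A$ is Gorenstein, then
\[
j_\ell(M)=j_r(M)
\]
for every noetherian $A$-bimodule $M$.
\end{theorem}

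\begin{proof}
Apply Proposition \ref{prop:formula} to $A\subseteq H$ and to $A^{\op}\subseteq H^{\op}$. Exchanging the two sides identifies the category of $A$-bimodules with that of $A^{\op}$-bimodules. Under this identification the flip takes $H\ot H$ to $H^{\op}\ot H^{\op}$. So the two applications compute the same infimum, and
\[
e+j_\ell(M)=e'+j_r(M)
\]
for every noetherian bimodule $M$. The choice $M=A$ gives $e=e'$. When this number is finite, we cancel it.
\end{proof}

The Hopf structure cannot be left out of Theorem \ref{thm:symmetry}, even for Auslander--Gorenstein algebras.

\begin{example}\label{ex:triangular}
Let $T$ be the algebra of upper triangular $2\times2$ matrices over $\K$. It is hereditary. On each side it has just one non-projective indecomposable module, which is simple and has zero dual. For finitely generated $Y$, the module $\Ext^1_T(Y,T)$ is a direct sum of copies of such a module. Hence $T$ is Auslander--Gorenstein.

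The one-dimensional bimodule $M=T/(\K e_{11}+\K e_{12})$ is projective on the right and has zero dual on the left. Thus $j_r(M)=0$ and $j_\ell(M)=1$. Moreover, $T$ is its own classical quotient ring, and it is not quasi-Frobenius.
\end{example}

\section{Quotient rings and noetherian Hopf algebras}

For the applications we only need Theorem \ref{thm:symmetry} in degree zero. Say that a noetherian algebra $R$ satisfies condition \textup{(S)} if, for all ideals $I\subseteq J$ of $R$,
\[
j_\ell(J/I)=0\iff j_r(J/I)=0.
\]
For an ideal $I$, the left dual of $R/I$ is $\rann(I)$ and its right dual is $\lann(I)$. Under (S), one of these annihilators is therefore zero if and only if the other is.

The first two subsections are ring-theoretic. They are a variant of the argument of \cite{ASZ}, arranged so that the Auslander condition is used only to exclude embedded primes.

\subsection{Embedded primes and artinian quotient rings}

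\begin{lemma}\label{lem:noembedded}
A noetherian algebra $R$ satisfying the weak Auslander condition has no embedded primes.
\end{lemma}

\begin{proof}
Let $P_0\subsetneq P$ be prime ideals. By \ref{Q1} there is $c\in P$ which is regular modulo $P_0$. Put $B=\rann(P_0)$ and
\[
B_n=\{x\in B\mid c^nx=0\},\qquad Y_n=R/(P_0+Rc^n)\qquad(n\geq1).
\]
Right multiplication by $c^n$ is an injective endomorphism of the left module $R/P_0$, with cokernel $Y_n$. Dualizing, we obtain an exact sequence of right modules
\[
0\longrightarrow B_n\longrightarrow B\xrightarrow{\ x\,\mapsto\,c^nx\ }B\longrightarrow\Ext^1_R(Y_n,R).
\]
The right ideals $B_n$ form an ascending chain, so $B_n=B_{2n}$ for some $n$. Then $B_n\cap c^nB=0$, and hence $B_n$ embeds in $\Ext^1_R(Y_n,R)$. The weak Auslander condition gives $B_n^*=0$. Since $B_n\subseteq R$, this forces $B_n=0$. Finally $\rann(P)\subseteq B_n$, so $\rann(P)=0$. The proof that $\lann(P)=0$ is symmetric.
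\end{proof}

\begin{proposition}\label{prop:artinian}
Let $R$ be a noetherian algebra satisfying \textup{(S)} and having no embedded primes. Then $R$ has an artinian classical quotient ring.
\end{proposition}

\begin{proof}
The ideals $R_i=\rann(\fn^i)$ form a finite chain from $R_0=0$ to $R$. Each factor $R_{i+1}/R_i$ is a left $R/\fn$-module. We claim that it is torsion-free.

Let $M$ be its torsion submodule, and suppose that $M\neq0$. It is stable under right multiplications, so it is a quotient of two ideals of $R$. If $u_1,\dots,u_s$ generate $\fn^i$ as a left ideal, then $x\mapsto(u_1x,\dots,u_sx)$ embeds the right module $R/R_i$ in $R^s$. Hence $j_r(M)=0$. By (S) there is a non-zero left linear map $M\to R$. The left annihilator $J$ of $M$ kills the image of this map, so $\rann(J)\neq0$.

Choose an ideal $P\supseteq J$ which is maximal among the ideals with non-zero right annihilator. Then $P$ is prime. Indeed, suppose that $I,I'$ are ideals properly containing $P$ with $II'\subseteq P$, and take $0\neq x\in\rann(P)$. By maximality $I'x\neq0$, while $II'x=0$, and this contradicts $\rann(I)=0$.

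On the other hand, $M$ is finitely generated on the right. By \ref{Q1}, a single element of $\cC(\fn)$ kills its generators from the left, and hence kills $M$. So $P$ meets $\cC(\fn)$ and is not minimal. Thus $P$ is an embedded prime, contrary to our hypothesis. This proves the claim.

It follows that left multiplication by any $c\in\cC(\fn)$ is injective on each $R_{i+1}/R_i$, and so on $R$. By symmetry, right multiplication by $c$ is injective too. The conclusion follows from \ref{Q2}.
\end{proof}

\subsection{From artinian to quasi-Frobenius quotient rings}

\begin{lemma}\label{lem:kasch}
Let $Q$ be an artinian algebra satisfying \textup{(S)}. Then every simple left $Q$-module embeds in $Q$.
\end{lemma}

\begin{proof}
Call a maximal ideal $\fm$ \emph{visible} if the simple left $Q/\fm$-module embeds in $Q$. This means that $j_\ell(Q/\fm)=0$. By (S), it is equivalent to ask that the simple right $Q/\fm$-module embed in $Q$.

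Let $M$ be a composition factor of the bimodule $Q$. Its left annihilator $\fm$ and its right annihilator $\fm'$ are maximal ideals, and $M$ is semisimple and isotypic on each side. Hence $j_\ell(M)=0$ if and only if $\fm$ is visible, and $j_r(M)=0$ if and only if $\fm'$ is visible. By (S), either both ideals are visible or neither is.

Consider the central idempotent of $Q/\rad Q$ which maps to $0$ in $Q/\fm$ for visible $\fm$, and to $1$ for all other $\fm$. Lift it to an idempotent $f\in Q$. On each composition factor $M$, either $f$ acts as zero on both sides or it acts as the identity on both sides. Thus $fM(1-f)=0=(1-f)Mf$. By exactness, $fQ(1-f)=0=(1-f)Qf$, so $f$ is central.

If $f\neq0$, then $Qf$ contains a minimal left ideal, on which $f$ acts as the identity. Its annihilator is visible by definition, so $f$ also acts on it as zero. This is absurd. Hence $f=0$ and every maximal ideal is visible.
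\end{proof}

\begin{proposition}\label{prop:QF}
Let $R$ be a Gorenstein algebra satisfying \textup{(S)}. If $R$ has an artinian classical quotient ring $Q$, then $Q$ is quasi-Frobenius.
\end{proposition}

\begin{proof}
We first check (S) for $Q$. Let $\mathfrak I\subseteq\mathfrak J$ be ideals of $Q$, and put $M=(\mathfrak J\cap R)/(\mathfrak I\cap R)$. By \ref{Q3}, the module $\mathfrak J/\mathfrak I$ is isomorphic to $Q\ot_RM$ on the left and to $M\ot_RQ$ on the right. By \eqref{eq:basechange}, its left dual is $M^*\ot_RQ$, where $M^*$ is the left dual of $M$. Since $M^*$ embeds in a free module, it also embeds in $M^*\ot_RQ$. So $\mathfrak J/\mathfrak I$ has left grade zero over $Q$ if and only if $M$ has left grade zero over $R$. The same holds on the right, and (S) passes from $R$ to $Q$.

By \ref{Q3} and \eqref{eq:basechange}, the left injective dimension $n$ of $Q$ is finite. As $Q$ is artinian, there is a simple left module $V$ with $\Ext^n_Q(V,Q)\neq0$. Lemma \ref{lem:kasch} allows us to regard $V$ as a submodule of $Q$. In the exact sequence
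\[
\Ext^n_Q(Q,Q)\longrightarrow\Ext^n_Q(V,Q)\longrightarrow\Ext^{n+1}_Q(Q/V,Q)=0
\]
the first term must then be non-zero. Therefore $n=0$.
\end{proof}

\begin{theorem}\label{thm:equivalence}
For a Gorenstein quantum homogeneous space $A$, the following are equivalent.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{a} $A$ satisfies the weak Auslander condition;
\item\label{b} $A$ has no embedded primes;
\item\label{c} $A$ has an artinian classical quotient ring;
\item\label{d} $A$ has a quasi-Frobenius classical quotient ring.
\end{enumerate}
In particular, all of them hold if $A$ is Auslander--Gorenstein.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:symmetry}, $A$ satisfies (S). Lemma \ref{lem:noembedded} gives \ref{a}$\Rightarrow$\ref{b}, Proposition \ref{prop:artinian} gives \ref{b}$\Rightarrow$\ref{c}, and Proposition \ref{prop:QF} gives \ref{c}$\Rightarrow$\ref{d}.

Assume \ref{d}, and let $Q$ be the quotient ring. Let $Y$ be a finitely generated left module and let $Z\subseteq\Ext^1_A(Y,A)$. By flatness and \eqref{eq:basechange},
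\[
Z\ot_AQ\subseteq\Ext^1_Q(Q\ot_AY,Q)=0.
\]
Hence $\Hom_A(Z,Q)=0$, and so $Z^*=0$. Right modules are treated in the same way, and \ref{a} follows.
\end{proof}

\subsection{The case of noetherian Hopf algebras}
We use two recent results about a noetherian Hopf algebra $H$.
\begin{itemize}
\item The antipode of $H$ is bijective (Sciandra \cite[Theorem 6.1]{Sc}). In particular, $H$ is a quantum homogeneous space in itself.
\item If $H$ has finite Gelfand--Kirillov dimension, then every prime occurring in an affiliated series of the right module $H$ is minimal (Zhao and Zhou \cite[Corollary 4.8]{ZZ}). In particular, an ideal which is maximal among the annihilators of non-zero right ideals of $H$ is a minimal prime. We need this only for case \ref{ii} below.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $H$ be a noetherian Hopf algebra. Suppose that either
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
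\item\label{i} $H$ is Auslander--Gorenstein, or
\item\label{ii} $H$ is Gorenstein and has finite Gelfand--Kirillov dimension.
\end{enumerate}
Then $H$, and every quantum homogeneous space in $H$, has a quasi-Frobenius classical quotient ring.
\end{theorem}

\begin{proof}
In case \ref{i}, $H$ satisfies condition \ref{a} of Theorem \ref{thm:equivalence}.

In case \ref{ii}, we verify condition \ref{b}. Let $P$ be a prime with a non-zero annihilator on some side. By Theorem \ref{thm:symmetry} we have $\lann(P)\neq0$, so $P$ annihilates a non-zero right ideal. Hence $P$ lies in an ideal which is maximal among the annihilators of non-zero right ideals. That ideal is a minimal prime, and therefore it equals $P$. So $H$ has no embedded primes.

In both cases $H$ satisfies all the conditions of Theorem \ref{thm:equivalence}. Let $A$ be a quantum homogeneous space in $H$. By Proposition \ref{prop:descent}, $A$ is Gorenstein and satisfies the weak Auslander condition. Theorem \ref{thm:equivalence} now applies to $A$.
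\end{proof}

Together with the GK-homogeneity theorem \cite[Theorem 4.4]{ZZ}, case \ref{i} gives a complete affirmative answer to Brown's question.

We close by recording what the conclusion says about the ideals of $A$ itself. A module is called \emph{torsion-free} if no non-zero element of it is killed by a regular element.

\begin{corollary}\label{cor:correspondence}
Let $A$ be a Gorenstein quantum homogeneous space satisfying the equivalent conditions of Theorem \ref{thm:equivalence}. Taking annihilators gives an inclusion-reversing bijective correspondence
\[
\begin{array}{ccc}
\left\{\begin{array}{c}\text{left ideals }L\text{ of }A\text{ such that}\\ A/L\text{ is torsion-free}\end{array}\right\}
&\longleftrightarrow&
\left\{\begin{array}{c}\text{right ideals }L'\text{ of }A\text{ such that}\\ A/L'\text{ is torsion-free}\end{array}\right\}\\[3mm]
L&\longmapsto&\rann(L)\\
\lann(L')&\longleftarrow&L'.
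\end{array}
\]
Moreover, a prime ideal of $A$ is minimal if and only if its right annihilator is non-zero, if and only if its left annihilator is non-zero.
\end{corollary}

\begin{proof}
Let $Q$ be the quotient ring. Extension and contraction identify the two displayed sets with the sets of left and of right ideals of $Q$. Since $\rann_A(L)=\rann_Q(QL)\cap A$, and similarly on the other side, the correspondence is the one in \ref{Q4}.

A minimal prime $P$ contains no regular element, by \ref{Q1} and \ref{Q2}. So $QP\neq Q$, and $\rann_Q(QP)\neq0$ by \ref{Q4}. This right ideal meets $A$ non-trivially, whence $\rann_A(P)\neq0$. The argument for the left annihilator is symmetric. The converses hold because $A$ has no embedded primes.
\end{proof}

\begin{remark}
Theorem \ref{thm:equivalence} locates what is left of the general problem for Gorenstein Hopf algebras. Such a Hopf algebra fails to have a quasi-Frobenius classical quotient ring only if it has an embedded prime. By Theorem \ref{thm:main}, it must then have infinite Gelfand--Kirillov dimension and violate the Auslander condition. We do not know whether this can happen.
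\end{remark}

\begin{thebibliography}{99}

\bibitem{ASZ} K.~Ajitabh, S.~P.~Smith and J.~J.~Zhang, \emph{Auslander--Gorenstein rings}, Comm. Algebra \textbf{26} (1998), 2159--2180.

\bibitem{Bj} J.-E.~Bj\"ork, \emph{The Auslander condition on Noetherian rings}, in: S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem{Br} K.~A.~Brown, report of 2026, reference [3] of \cite{ZZ}. Its result and its question are quoted here from \cite[Section 1]{ZZ}.

\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

\bibitem{BZ} K.~A.~Brown and J.~J.~Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra \textbf{320} (2008), 1814--1850.

\bibitem{EGSV} L.~El Kaoutit, A.~Ghobadi, P.~Saracco and J.~Vercruysse, \emph{Correspondence theorems for Hopf algebroids with applications to affine groupoids}, arXiv preprint, November 2022.

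\bibitem{GK} V.~Ginzburg and S.~Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. \textbf{69} (1993), 179--198.

\bibitem{GW} K.~R.~Goodearl and R.~B.~Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, second edition, Cambridge University Press, 2004.

\bibitem{Kr} U.~Kr\"ahmer, \emph{On the Hochschild (co)homology of quantum homogeneous spaces}, Israel J. Math. \textbf{189} (2012), 237--266.

\bibitem{Lam} T.~Y.~Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{Le} T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{LW} L.-Y.~Liu and Q.-S.~Wu, \emph{Rigid dualizing complexes over quantum homogeneous spaces}, J. Algebra \textbf{353} (2012), 121--141.

\bibitem{MW} A.~Masuoka and D.~Wigner, \emph{Faithful flatness of Hopf algebras}, J. Algebra \textbf{170} (1994), 156--164.

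\bibitem{Mo} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem{Sc} A.~Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{Sk} S.~Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, Algebr. Represent. Theory \textbf{24} (2021); arXiv:2001.02848.

\bibitem{Ta} M.~Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra \textbf{60} (1979), 452--471.

\bibitem{VdB} M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\bibitem{WZ} Q.-S.~Wu and J.~J.~Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\bibitem{YZ} A.~Yekutieli and J.~J.~Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

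\bibitem{ZZ} W.~Zhao and J.~Zhou, \emph{GK-homogeneity and minimal prime factors of noetherian Hopf algebras}, arXiv:2612.02956.

\end{thebibliography}

\end{document}
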